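\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}
\usepackage{hyperref}
\usepackage{braket}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exact Scale Factors in Atom Interferometers with Finite-Duration Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If its pulses were instantaneous, the scale factor of an atom-interferometric accelerometer would be fixed by the laser wave-vector and the pulse timing. With real pulses it also depends upon their shape, their intensity, and the atomic velocity. Numerically optimized beamsplitters with stable temporal origins have recently reduced the error caused by $\pm10\%$ changes in Rabi frequency from 164~ppm to between 0.4 and 8~ppm for resonant atoms. Here, we show that within the same two-level model this error can be removed exactly. We introduce a five-pulse sequence whose arms undergo the same scattering events in a different order. We prove that it has no velocity bias, and a scale factor set by timing alone, for every time-symmetric pulse shape, every intensity common to the pulses, and every velocity distribution. Its peak contrast of $16/27$ is the highest that this cancellation allows for a pair of arms. By contrast, we prove that no single beamsplitter has an intensity-independent origin over a range of velocities. For resonant atoms, we give closed-form three-pulse sequences with full nominal contrast whose scale factor is independent of intensity. The least total area of such an amplitude-modulated sequence is $3\pi$, rising to $4\pi$ if it is time-symmetric and to $8\pi$ if the three intensities vary independently.
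\end{abstract}

\maketitle

\section{Introduction}

Light-pulse atom interferometers~\cite{kasevich} measure acceleration against an optical wavelength and a sequence of time intervals, both of which can be tied to a frequency standard. The pulses that split and recombine the atoms take a finite time, however, and through them the Rabi frequency enters the measurement. It shifts the scale factor~\cite{bonnin,fang}, couples to the atomic velocity~\cite{gillot}, and produces errors when the Doppler shift is compensated by frequency steps~\cite{templier}.

One response is to calculate these effects. The sensitivity function~\cite{cheinet} and operator methods~\cite{bertoldi} have long been used for this purpose, and recent treatments cover shaped pulses in general potentials~\cite{glick} and double diffraction~\cite{augst}. The resulting corrections are only as accurate as one's knowledge of the intensity and velocity distribution. Another response is to suppress the effects with composite or shaped pulses~\cite{gershenzon,dedes,kukita}. The work closest to ours is that of Saywell \textit{et al.}~\cite{saywell}, who assigned a temporal origin to each pulse, expressed the scale factor in terms of these origins, and stabilized them by numerical optimization. For a 5~ms interferometer with $\pm10\%$ amplitude errors, they reduced the scale factor error from 163.6~ppm to 7.7~ppm with $\pi$ radians of extra area per beamsplitter, and to 0.4~ppm with $2.5\pi$. These values apply to resonant atoms. For a thermal cloud, the velocity bias caused by an intensity imbalance fell by a factor of about four.

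In this paper, we eliminate the dependence of the scale factor upon intensity. Our main result is a balanced five-pulse sequence in which the finite-duration corrections cancel for each atom, whatever its velocity and whatever the intensity it sees, provided that this intensity is the same for pulses of the same type. Rectangular pulses suffice. We also show that no waveform can give an individual beamsplitter this property.

We then return to the three-pulse interferometer and to the resonant atoms for which the figures above were obtained. We find the condition for an amplitude-modulated sequence to be exactly independent of intensity, determine the least pulse area with which it can be met, and give waveforms that attain this minimum. The error falls to zero with half the extra area needed to reach 7.7~ppm in Ref.~\cite{saywell}. All of our results are analytic, and they are compared with earlier values in Table~\ref{tab}.

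\begin{table}[tb]
\caption{\label{tab}Maximum scale factor error for $\pm10\%$ changes in Rabi frequency. The first three rows are from Ref.~\cite{saywell}, for $T=5$~ms and $\Omega_0/2\pi=25$~kHz. The zeros are exact and hold for any change that leaves a fringe. The five-pulse sequence has a peak contrast of $16/27$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Sequence & Area & Error (ppm) & Detuning\\
\hline
Rectangular & $2\pi$ & 163.6 & zero\\
Optimized origin & $\approx4\pi$ & 7.7 & zero\\
Point-to-point & $\approx7\pi$ & 0.4 & zero\\
\hline
Five-pulse & $3.18\pi$ & 0 & any\\
Three-pulse & $3\pi$ & 0 & zero\\
\quad time-symmetric & $4\pi$ & 0 & zero\\
\quad unequal intensities & $8\pi$ & 0 & zero\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Finite-pulse response}

We use the same model as Ref.~\cite{saywell}: two-level atoms driven by a plane wave of effective wave-number $k$ while undergoing a uniform acceleration $a$. Each momentum class evolves independently with detuning $\delta+\alpha t$, where $\alpha=ka$ and $a$ is measured relative to any laser chirp. In the interaction picture, with $\hbar=1$,
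\begin{equation}\label{eq:H}
\hat H(t)=\frac{\lambda}{2}\,\Omega(t)\,e^{i(\delta t+\alpha t^2/2)}\ket{e}\bra{g}+\mathrm{h.c.}
\end{equation}
The waveform $\Omega(t)$ is piecewise continuous, with $|\Omega|\le\Omega_0$. The unknown factor $\lambda$ is the ratio of the actual to the nominal Rabi frequency, and is proportional to intensity for Raman transitions.

For a pulse centered on $t=0$, let $A(\delta,\alpha)$ and $B(\delta,\alpha)$ be the amplitudes for an atom in $\ket{g}$ to be transmitted and diffracted. The same pulse, centered on $t_j$ and given a laser phase $\phi_j$, has the propagator
\begin{equation}\label{eq:U}
\hat U_j=\begin{pmatrix}A_j&-B_j^*e^{-i\psi_j}\\ B_je^{i\psi_j}&A_j^*\end{pmatrix},
\end{equation}
where $\psi_j=\phi_j+\delta t_j+\alpha t_j^2/2$, and $A_j$ and $B_j$ are evaluated at $(\delta+\alpha t_j,\alpha)$.

We call a pulse \textit{symmetric} if $\Omega(-t)=\Omega^*(t)$. This includes rectangular and Gaussian pulses, as well as shaped pulses with even amplitude and odd phase~\cite{saywell2020}. For such a pulse at $\alpha=0$ we have $\hat H(-t)=\hat H(t)^{\mathsf T}$, so that the propagator equals its transpose. Hence
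\begin{equation}\label{eq:imag}
B(\delta,0)\ \text{is purely imaginary for all real }\delta,\lambda.
\end{equation}
This remains true if we add a differential light shift that follows the pulse envelope.

\subsection{Interferometer phase}

An arm is a list of the states occupied between pulses. Two arms that end in $\ket{e}$ with amplitudes $K_{\mathrm I}$ and $K_{\mathrm{II}}$ contribute $\pm\frac12\mathrm{Re}\,F$ to the excited state probability, where $F=\pm4K_{\mathrm I}K_{\mathrm{II}}^*$ and the sign is chosen for convenience. Writing $\braket{\cdot}$ for an average over atoms, we define the contrast $|\braket{F}|$, the fringe phase $\Phi=\arg\braket{F}$, and the scale factor
\begin{equation}
\mathcal S=\partial\Phi/\partial a\,\big|_{a=0}.
\end{equation}

For the Mach-Zehnder sequence, the arms $(e,g,e)$ and $(g,e,e)$ give
\begin{equation}\label{eq:MZ}
F=4\,B_1(B_2^*)^2B_3\,A_1^*A_3\,e^{i(\psi_1-2\psi_2+\psi_3)}.
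\end{equation}
Suppose that the pulses are symmetric and centered on $-L$, $0$, and $L$, and that the two beamsplitters are identical. Equations~\eqref{eq:imag} and~\eqref{eq:MZ} then give, for a single atom,
\begin{equation}\label{eq:SMZ}
\mathcal S/k=L^2+2L\,\partial_\delta\gamma+(\text{terms independent of }L),
\end{equation}
where $\gamma=\arg A$ is the transmission phase of the beamsplitter. The leading correction is therefore due to the arm that is \textit{not} diffracted.

\subsection{Limit to the stability of a pulse origin}\label{sec:nogo}

The temporal origin~\cite{saywell} of a beamsplitter, measured from its center, is
\begin{equation}\label{eq:origin}
t^o(\delta,\lambda)=\partial_\delta\arg(BA^*)\big|_{\alpha=0},
\end{equation}
which reduces to $-\partial_\delta\gamma$ for a symmetric pulse. Ideally, one would make $t^o$ independent of $\lambda$ across the velocity distribution. This cannot be done:

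\textit{For no bounded pulse of finite duration, however it is modulated in amplitude and phase, is $t^o$ independent of $\lambda$ on an open set of $(\delta,\lambda)$ where $AB\neq0$.}

The proof is given in Appendix~\ref{app:nogo}. To obtain an exact result we must therefore either cancel the origin shifts between pulses, as we do in Section~\ref{sec:balanced}, or restrict the detuning, as we do in Section~\ref{sec:invariant}.

\section{Balanced pulse sequences}\label{sec:balanced}

Consider three identical beamsplitters (pulses 1, 3, and 5) alternating with two identical mirrors (pulses 2 and 4), centered on
\begin{equation}\label{eq:times}
(t_1,\ldots,t_5)=(-L,\,-d,\,0,\,L-d,\,L).
\end{equation}
The delay $d\ll L$ is long enough that the pulses do not overlap. We follow the arms $(e,g,g,e,e)$ and $(g,e,e,g,e)$, neither of which is diffracted by the central beamsplitter. Their amplitudes are
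\begin{subequations}\label{eq:arms}
\begin{align}
K_{\mathrm I}&=-B_1B_2^*A_3B_4A_5^*\,e^{i(\psi_1-\psi_2+\psi_4)},\\
K_{\mathrm{II}}&=-A_1B_2A_3^*B_4^*B_5\,e^{i(\psi_2-\psi_4+\psi_5)}.
\end{align}
\end{subequations}
Each arm is diffracted once by a beamsplitter, transmitted once in $\ket{g}$ and once in $\ket{e}$, and reflected once in each direction. We call such a sequence \textit{balanced}.

Two displaced mirrors are familiar from time-skewed four-pulse gyroscopes~\cite{stockton,sidorenkov}. In that geometry the transmission phases of the outer pulses add, leaving a bias $-2\gamma$ that depends upon both intensity and velocity. The central beamsplitter is included here to supply $+2\gamma$. Cancellation of phase errors between pulses is also the idea behind cooperative pulses in magnetic resonance~\cite{braun} and the suppression of Bragg diffraction phases in Ref.~\cite{estey}.

\subsection{Scale factor stability}

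Our main result is the following.

\textit{Let the beamsplitter and mirror have any symmetric shapes, and let each atom see the same $\lambda$ in pulses of the same type. Then, for any joint distribution of detunings and intensities that gives a non-zero contrast,}
\begin{subequations}\label{eq:main}
\begin{align}
\Phi\big|_{a=0}&=\phi_1-2\phi_2+2\phi_4-\phi_5\equiv\Phi_L,\\
\mathcal S&=kL(L-2d).
\end{align}
\end{subequations}
These are exactly the values for instantaneous pulses.

To prove this, we first note from Equation~\eqref{eq:times} that
\begin{equation}
\psi_1-2\psi_2+2\psi_4-\psi_5=\Phi_L+\alpha L(L-2d),
\end{equation}
which does not involve $\delta$. Equations~\eqref{eq:arms} then give $F=G\exp[i\Phi_L+i\alpha L(L-2d)]$, where
\begin{equation}\label{eq:G}
G=4\,(B_1B_5^*)\,(B_2^*B_4)^2\,(A_1^*A_5^*A_3^2).
\end{equation}
Let $M$ denote the diffraction amplitude of the mirror, reserving $A$ and $B$ for the beamsplitter. At $\alpha=0$ the three brackets equal $|B|^2$, $|M|^2$, and $|A|^4$, so that $G\ge0$. Their derivatives at $\alpha=0$ are
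\begin{subequations}\label{eq:derivs}
\begin{align}
\partial_\alpha(B_1B_5^*)&=2\,\mathrm{Re}(B^*B_\alpha)-2iL\,\mathrm{Im}(B^*B_\delta),\\
\partial_\alpha(B_2^*B_4)&=2\,\mathrm{Re}(M^*M_\alpha)-d\,MM_\delta^*\nonumber\\
&\quad+(L-d)M^*M_\delta,\\
\partial_\alpha(A_1^*A_5^*A_3^2)&=4|A|^2\,\mathrm{Re}(A^*A_\alpha),
\end{align}
\end{subequations}
where the subscripts $\alpha$ and $\delta$ denote partial derivatives. In the last line the terms in $A_\delta$ cancel because $t_1+t_5=2t_3=0$. By Equation~\eqref{eq:imag}, $B^*B_\delta$ and $M^*M_\delta$ are real. All three derivatives are therefore real, and so is $\partial_\alpha G$.

First derivatives of the pulse amplitudes are bounded uniformly in $\delta$ and $\lambda$ by powers of the pulse duration, so we may differentiate under the average. Thus $\braket{G}>0$ and $\partial_\alpha\braket{G}$ is real at $\alpha=0$. Both $\arg\braket{G}$ and its first derivative vanish there, which proves Equations~\eqref{eq:main}.

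No expansion in pulse duration, detuning, or amplitude error has been made. The velocity distribution may be broad, skewed, or offset from resonance, the intensity may vary across the cloud and from shot to shot, and the light shifts admitted in Equation~\eqref{eq:imag} may have any size. The result does require each atom's intensity to be stable within a shot. If it is not, that atom acquires a bias $2\gamma_3-\gamma_1-\gamma_5$ and a leading scale factor error $kL\,\partial_\delta(\gamma_1-\gamma_5)$. We address this case in Section~\ref{sec:unequal}.

\subsection{Contrast and readout}

The price of balancing is that some atoms are diffracted by the central pulse. If $p=|B|^2$, the contrast at $a=0$ is
\begin{equation}
\braket{G}=\braket{4p(1-p)^2|M|^4}\le16/27.
\end{equation}
The maximum occurs for perfect mirrors and $p=1/3$, which corresponds to a beamsplitter area of $\arccos(1/3)=0.392\pi$. With rectangular pulses the whole sequence then has an area of $3.18\pi$. In Appendix~\ref{app:balanced} we show that any pair of arms that cancels the transmission phase in this shape-independent way needs at least five pulses and has a contrast of at most $16/27$.

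Imperfect mirrors create other arms, from which the fringe must be separated. Ours is the only term in the signal that varies as $e^{i\Phi_L}$, so it can always be isolated exactly by phase cycling~\cite{bodenhausen}. For a thermal cloud, it is enough to scan $\phi_2$ and extract the second harmonic. As shown in Appendix~\ref{app:balanced}, when $L\ge4d$ and the detuning is Gaussian with width $\sigma$, each competing pair of arms in that harmonic has an amplitude no greater than
\begin{equation}\label{eq:parasitic}
\exp[-\sigma^2(d-2\tau_\Sigma)^2/2],
\end{equation}
where $\tau_\Sigma<d/2$ is the sum of the pulse durations.

For example, take the parameters of Ref.~\cite{saywell}, $\Omega_0/2\pi=25$~kHz and $\sigma\approx\Omega_0/2$, for which $\tau_\Sigma=63.5~\mu$s. With $L=5$~ms and $d=250~\mu$s, the bound is below $10^{-19}$ and $\mathcal S=0.9\,kL^2$.

\subsection{Doppler compensation}

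Large accelerations are often accommodated by stepping the laser frequency between pulses. In a Mach-Zehnder interferometer, the steps must then be timed relative to the pulse origins, which makes the phase sensitive to intensity~\cite{templier,saywell}.

Suppose that, in the balanced sequence, the laser frequency during pulse $j$ is offset to cancel the Doppler shift $\alpha t_j$, and let $\phi_j$ be the laser phase at $t_j$. Equation~\eqref{eq:U} still holds, but every $A_j$ and $B_j$ is now evaluated at the same point $(\delta,\alpha)$. Equation~\eqref{eq:G} becomes $G=4|B|^2|M|^4|A|^4\ge0$, so that
\begin{equation}
\Phi=\Phi_L+kaL(L-2d)
\end{equation}
to all orders in $a$. For steps matched to the acceleration, the laser contribution is thus determined by the synthesizer alone, whether or not the steps are phase-continuous. The pulses need not even be symmetric.

\section{Intensity-independent pulse origins}\label{sec:invariant}

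We now consider the three-pulse interferometer near resonance. As in Ref.~\cite{saywell}, we take the laser phase to be $0$ or $\pi$, so that $\Omega(t)$ is real. The net rotation angles are nominally $\Theta$, $2\Theta$, and $\Theta$, where $\Theta=\pi/2$. By the area of a waveform we mean $\int|\Omega|\,\mathrm dt$, and $\tau=\Theta/\Omega_0$ is the duration of a rectangular beamsplitter.

The whole sequence can be described by a single angle $u(t)$, which starts at zero and obeys $\dot u=-\Omega$ during the beamsplitters and $\dot u=\Omega$ during the mirror. It equals $-\Theta$ and $+\Theta$ during the two periods of free evolution, each of length $T$, and ends at zero. The sensitivity function~\cite{cheinet,fang} is then (Appendix~\ref{app:g})
\begin{equation}\label{eq:g}
g(t)=\frac{\sin[\lambda_ju(t)]}{\sin(\lambda_j\Theta)},
\end{equation}
where $\lambda_j$ is the amplitude factor of the pulse in progress, and $g=\mp1$ between pulses. On resonance, the velocity sensitivity and the scale factor are exactly
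\begin{equation}\label{eq:moments}
\frac{\partial\Phi}{\partial v}=k\int g\,\mathrm dt,\qquad \mathcal S=k\int t\,g\,\mathrm dt.
\end{equation}
For rectangular pulses with a common $\lambda$, this gives the known result~\cite{bonnin,saywell}
\begin{equation}
\mathcal S=k(T+2\tau)\Big[T+\frac{2\tan(\lambda\Theta/2)}{\lambda\Omega_0}\Big],
\end{equation}
which at $\lambda=1.1$ reproduces the 163.6~ppm of Table~\ref{tab}.

Suppose that $\int t^ng\,\mathrm dt$, taken over one pulse or over a sequence with a common $\lambda$, is constant on some interval of $\lambda$. Then
\begin{equation}
\int t^n\sin(\lambda u)\,\mathrm dt=C\sin(\lambda\Theta)
\end{equation}
on that interval, and hence for all $\lambda$, since both sides are entire. The left-hand side is the sine transform of the measure obtained by mapping $t^n\mathrm dt$ onto the $u$ axis. By uniqueness of the Fourier transform, the odd part of this measure is concentrated at $\pm\Theta$. Its absolutely continuous part has density $\sum_{u(t)=s}t^n/|\Omega(t)|$, since the times at which $\Omega=0$ map to a set of measure zero. We conclude that
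\begin{equation}\label{eq:criterion}
\sum_{t:\ |u(t)|=s}\frac{t^n\sgn u(t)}{|\Omega(t)|}=0\quad\text{for almost all }s>0.
\end{equation}
Conversely, if Equation~\eqref{eq:criterion} holds and the waveform pauses only at $u=0$ or $\pm\Theta$, a change of variable from $t$ to $u$ shows that the driven intervals contribute nothing to $\int t^ng\,\mathrm dt$. The pauses contribute an amount that does not depend upon $\lambda$.

We call each term of Equation~\eqref{eq:criterion} a \textit{passage} through the level $s$. If there are $N(s)$ passages, the area is
\begin{equation}\label{eq:area}
\int|\Omega|\,\mathrm dt=\int_0^\infty N(s)\,\mathrm ds.
\end{equation}
For almost every $s$, the number of passages is finite and each has $\dot u\ne0$. An excursion beyond the level and back therefore gives two consecutive passages of the same sign.

\subsection{Beamsplitter pulses}\label{sec:bs}

The origin of a resonant beamsplitter is displaced from its end by $\int g\,\mathrm dt$, and so is governed by the condition with $n=0$. This is satisfied by the three-segment pulse
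\begin{equation}\label{eq:three}
\Omega(t)=\begin{cases}-\Omega_0,&0<t<\tau,\\ +\Omega_0,&\tau<t<2\tau,\\ +\Omega_0/2,&2\tau<t<4\tau.\end{cases}
\end{equation}
The first two segments pass through each angle twice at full speed, while the third passes through the opposite angle once at half speed. The origin thus lies at the end of the pulse for every $\lambda$. By comparison, the optimized pulse of similar area in Ref.~\cite{saywell} has an origin that moves by 21~ns over $\pm10\%$. Equation~\eqref{eq:three} is an instance of the ``balance pair'' introduced by Khodjasteh and Viola~\cite{khodjasteh2009} for dynamically corrected gates, with the sign of one member reversed.

\textit{No amplitude-modulated beamsplitter with an intensity-independent origin has an area below $3\pi/2$ or a duration below $4\tau$, and Equation~\eqref{eq:three} attains both limits.} Indeed, almost every level $s<\Theta$ must be passed at least once on the way to the final angle. Equation~\eqref{eq:criterion} then requires passages of the opposite sign, and these come in pairs, so $N\ge3$. Since $|\Omega|\le\Omega_0$, these pairs take a total time of at least $2\tau$, and by Equation~\eqref{eq:criterion} the passages of the other sign take equally long.

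\subsection{Three-pulse sequences}\label{sec:three}

Fixed origins stabilize the scale factor only to first order in $\tau/T$. We call a sequence \textit{invariant} if both quantities in Equation~\eqref{eq:moments} are exactly independent of intensity, which requires Equation~\eqref{eq:criterion} for both $n=0$ and $n=1$.

\textit{The least total area of an invariant sequence is $3\pi$ if the pulses share a common $\lambda$. It is $4\pi$ if the sequence is also time-symmetric, and $8\pi$ if $\lambda_1$, $\lambda_2$, and $\lambda_3$ vary independently.}

To obtain the lower bounds, we list the signs of the passages through a level $s<\Theta$ in time order. This list must change sign at least twice. If it never did, the $n=0$ sum could not vanish. If it did so only at a time $t_*$, every term of $\sum(t-t_*)\sgn u/|\Omega|$ would have the same sign. We now consider each case.

With a common $\lambda$, the list covers the whole sequence. Since $u$ starts and ends at zero, each block of equal signs has even length. There are at least three blocks, so $N\ge6$, and Equation~\eqref{eq:area} gives $3\pi$.

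In a time-symmetric sequence $u$ is odd about the center, so the list begins and ends with opposite signs. There are then at least four blocks, so $N\ge8$, which gives $4\pi$.

With independent intensities, each pulse must meet both conditions separately. A beamsplitter has at least three blocks, of which only the one adjoining the free evolution has odd length, so $N\ge5$. The mirror begins and ends with opposite signs and so has at least four blocks. The inner ones have even length, so $N\ge6$. The total of 16 passages gives $8\pi$.

Waveforms that attain all three bounds with $|\Omega|\le\Omega_0$ are given in Appendix~\ref{app:waveforms}. The $4\pi$ sequence is particularly simple. It uses a rectangular mirror, the pulse of Equation~\eqref{eq:three} with its last segment slightly ramped, and the time reverse of that pulse. Its scale factor is exactly $kT(T+2\tau)$. For $T=5$~ms and $\tau=10~\mu$s, the beamsplitters last $40.07~\mu$s and the ramp runs between $0.4990\,\Omega_0$ and $0.4975\,\Omega_0$.

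\subsection{Unequal intensities at finite detuning}\label{sec:unequal}

These pulses are suited to cold or velocity-selected samples. At $\lambda=1$, the pulse of Equation~\eqref{eq:three} misses the equator of the Bloch sphere by $(2+\pi)(\delta/\Omega_0)^2$ to leading order, compared with $(1-\pi/4)(\delta/\Omega_0)^2$ for a rectangular pulse. It does not have the bandwidth of the pulses in Ref.~\cite{saywell}.

The obstruction of Section~\ref{sec:nogo} does not, however, appear at any finite order in $\delta$. In Appendix~\ref{app:orders} we construct, for each $n$, a pulse of area $3^n\pi/2$ that prepares the same state as an instantaneous pulse up to $O(\delta^{n+1})$, uniformly in $\lambda$. Used with its time reverse and a symmetric mirror, it leaves a velocity bias of order $\delta^{n+1}$ even when the three intensities differ.

The two approaches can also be combined. Appendix~\ref{app:balanced} describes a balanced six-pulse sequence, with peak contrast $1/2$, that accepts any beamsplitter waveform. With the pulses of the $8\pi$ sequence, it is exact at all velocities when the intensities are equal, and exact on resonance when all six differ.

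\section{Discussion}

We have shown that finite pulse duration need not contribute any error to the scale factor of an atom interferometer. Shaping a beamsplitter cannot make its origin independent of intensity over a range of velocities, but balancing the arms cancels the resulting shifts for every atom. For resonant atoms, exact invariance is possible with three pulses and full nominal contrast, and we have found the least area that it requires.

Our results rest upon Equation~\eqref{eq:H}. They do not address wave-front distortion, rotation, gravity gradients, spontaneous emission, or coupling to additional levels. They also assume that a change in intensity rescales the waveform without distorting it. We have made no numerical or experimental tests.

The two approaches suit different conditions. The balanced sequence is appropriate for thermal clouds, inhomogeneous beams, and slow drifts in power, when a reduction in contrast is acceptable. Since its mirror efficiency enters squared, it would benefit from symmetric broadband mirrors~\cite{saywell2020}. The invariant pulses are appropriate for narrow velocity distributions, and they can tolerate changes in intensity between pulses. It remains open whether some other mechanism can give an exact scale factor at all velocities with full contrast, and how much the high-order pulses of Appendix~\ref{app:orders} can be shortened.

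\appendix

\section{Sensitivity function at arbitrary intensity}\label{app:g}

In the rotating frame, a real waveform has the Hamiltonian
\begin{equation}\label{eq:Hrot}
\hat H=\tfrac12[\lambda\Omega(t)\hat\sigma_x-\delta(t)\hat\sigma_z],
\end{equation}
with $\hat\sigma_z\ket{g}=\ket{g}$. Let $\theta(t)$ be the integral of $\Omega$ from the start of the pulse, and let $2h$ be the final value of $\lambda\theta$. To first order in $\delta(t)$, the transmission and diffraction amplitudes in this frame are
\begin{subequations}
\begin{align}
\bar A&=\cos h+\frac i2\int\delta(t)\cos(h-\lambda\theta)\,\mathrm dt,\\
i\bar B&=\sin h+\frac i2\int\delta(t)\sin(h-\lambda\theta)\,\mathrm dt.
\end{align}
\end{subequations}
The three pulses contribute the factors $\bar B\bar A^*$, $(\bar B^*)^2$, and $\bar B\bar A$ to $F$. The first-order changes in their phases are $\int g\,\delta(t)\,\mathrm dt$, with $g$ equal to
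\begin{equation}
-\frac{\sin\lambda\theta}{\sin2h},\qquad\frac{\sin(\lambda\theta-h)}{\sin h},\qquad\frac{\sin(2h-\lambda\theta)}{\sin2h},
\end{equation}
respectively. Setting $u=-\theta$, $\theta-\Theta$, and $\Theta-\theta$ gives Equation~\eqref{eq:g}. The two free periods contribute $\mp\int\delta(t)\,\mathrm dt$, and putting $\delta(t)=kv+kat$ gives Equation~\eqref{eq:moments}.

\section{Intensity dependence of the pulse origin}\label{app:nogo}

Let the pulse have duration $\tau_p$ and set $\alpha=0$. Then $A$ and $B$ are the scattering coefficients of the Zakharov-Shabat problem~\cite{zakharov}, and their Dyson series show that they are entire in $\delta$ and $\lambda$. Writing $A^\sharp(\delta,\lambda)=A(\delta^*,\lambda^*)^*$, and likewise for $B$, unitarity continues to
\begin{equation}\label{eq:unitarity}
AA^\sharp+BB^\sharp=1.
\end{equation}

Suppose that $t^o$ is independent of $\lambda$ on an open rectangle, whose side in $\lambda$ is the interval $J$. The function $Q=A^\sharp B/(AB^\sharp)$ is meromorphic in $\delta$ and equals $e^{2i\arg(BA^*)}$ for real $\delta$. By the identity theorem, changing $\lambda$ within $J$ multiplies $Q$ by a constant. The set $Z$ of its zeros and poles is therefore the same for all $\lambda\in J$.

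At any $z\in Z$, one of $A$, $A^\sharp$, $B$, and $B^\sharp$ vanishes, so $AA^\sharp$ equals 0 or 1 for each $\lambda\in J$. By continuity it is constant on $J$. By analyticity it equals its value at $\lambda=0$, which is 1. Hence no zero of $AA^\sharp$ lies in $Z$. At such a zero $BB^\sharp=1$, so $A$ and $A^\sharp$ must vanish to the same order. For $\lambda\in J$, the zeros of $A$ are thus symmetric about the real axis.

The term of order $2n$ in the Dyson series for $A$ depends upon $\delta$ through $e^{-i\delta x}$, where $x$ is the alternating sum of $2n$ decreasing times and so lies in $[0,\tau_p]$. Therefore
\begin{equation}
A=1+\int_0^{\tau_p}\kappa(x)e^{-i\delta x}\,\mathrm dx,
\end{equation}
with $\kappa$ integrable. By the Riemann-Lebesgue lemma, $A\to1$ as $|\delta|\to\infty$ in the closed lower half-plane. It has finitely many zeros there, and hence finitely many in total. Since $A$ is of exponential type, Hadamard's theorem makes it a polynomial times an exponential. The limit $A\to1$ at both ends of the real axis then forces $A\equiv1$. Equation~\eqref{eq:unitarity} gives $B=0$ for all real $\delta$, which is a contradiction.

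\section{Properties of balanced sequences}\label{app:balanced}

For any pair of arms, let $q_j\in\{0,\pm1\}$ be the difference between their excited state occupations after pulse $j$, with $q=0$ initially and finally. By Equation~\eqref{eq:U}, pulse $j$ contributes to $K_{\mathrm I}K_{\mathrm{II}}^*$ the phases
\begin{equation}\label{eq:weights}
(q_j-q_{j-1})\psi_j\quad\text{and}\quad w_j\gamma_j,\quad w_j=-(q_{j-1}+q_j).
\end{equation}
The dependence upon the laser phases determines every $q_j$. Our fringe has $q=(1,-1,-1,1,0)$, which in turn determines both arms. This justifies isolating it by phase cycling.

\subsection{Optimality}

Consider all copies of the pulse that first separates the arms. Its transmission phase drops out of both the bias and the scale factor, irrespective of the function $\gamma(\delta)$, only if
\begin{equation}
\sum_jw_j=0\quad\text{and}\quad\sum_jw_jt_j=0
\end{equation}
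over these copies. The first copy has $|w_j|=1$, so the argument of Section~\ref{sec:three} shows that the $w_j$ change sign at least twice. At least three of them are non-zero, and since they sum to zero, $\sum|w_j|\ge4$ and at least two are odd.

Each copy contributes at least $|w_j|$ factors of $|A|$, together with a factor of $|B|$ if $w_j$ is odd. Hence
\begin{equation}
4|K_{\mathrm I}K_{\mathrm{II}}^*|\le4|B|^2|A|^4\le16/27.
\end{equation}
Two sign changes in $w$ also require two in $q$. With four pulses or fewer, this leaves only $q=\pm(1,-1,1,0)$. But then $w=\mp(1,0,0,1)$, which does not change sign. Five pulses are therefore necessary.

\subsection{Parasitic arms}

For the timing of Equation~\eqref{eq:times}, the phases $\psi_j$ give a pair of arms the factor $e^{i\delta\Delta}$, where
\begin{equation}
\Delta=-(q_1+q_3)(L-d)-(q_2+q_4)d.
\end{equation}
If $L\ge4d$, then $|\Delta|\ge d$ unless $q_3=-q_1$ and $q_4=-q_2$. The second harmonic in $\phi_2$ requires $q_1=-q_2=\pm1$, so the only terms in it with $|\Delta|<d$ are our fringe and its complex conjugate.

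For complex $\delta$, the matrix elements of a pulse of duration $\tau_j$, and their continued conjugates, are bounded by $e^{\tau_j|\mathrm{Im}\,\delta|}$. For a given intensity, we shift the contour of the Gaussian average by $y$ in the direction in which $e^{i\delta\Delta}$ decays. This gives
\begin{equation}
|\braket{K_{\mathrm I}K_{\mathrm{II}}^*}|\le\exp\Big[\frac{y^2}{2\sigma^2}-y(|\Delta|-2\tau_\Sigma)\Big].
\end{equation}
Choosing $y=\sigma^2(|\Delta|-2\tau_\Sigma)$ yields Equation~\eqref{eq:parasitic}.

\subsection{Arbitrary beamsplitter waveforms}

Let pulses 1 and 4 have any waveform $\Omega(t)$, let pulses 3 and 6 have the waveform $\Omega^*(-t)$, and let pulses 2 and 5 be identical symmetric mirrors. We center them on
\begin{equation}
(-L,\,-\epsilon-d,\,-\epsilon,\,\epsilon,\,L-d,\,L)
\end{equation}
and select $q=(1,-1,0,-1,1,0)$ by phase cycling. Two pairs of arms contribute equally, since both arms may be in either $\ket{g}$ or $\ket{e}$ between pulses 3 and 4. Their sum is
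\begin{equation}
F=8\,c_1c_4^*\,\tilde c_3\tilde c_6^*\,(B_2^*B_5)^2\,e^{i\Phi_L+i\alpha(L+\epsilon)(L-\epsilon-2d)},
\end{equation}
where $c_j=B_jA_j^*$, $\tilde c_j=B_jA_j$, and $\Phi_L$ is now $\phi_1-2\phi_2+\phi_3-\phi_4+2\phi_5-\phi_6$.

At $\alpha=0$, reversing the waveform transposes the propagator, so $\tilde c=-c^*$ and the prefactor is $8|c|^4|M|^4\le1/2$. The imaginary parts of $\partial_\alpha(c_1c_4^*)$ and $\partial_\alpha(\tilde c_3\tilde c_6^*)$ are $\mp(L+\epsilon)\,\mathrm{Im}(c^*c_\delta)$, which cancel in the product. The mirror factor has a real derivative, as in Equations~\eqref{eq:derivs}. For any ensemble, the bias therefore vanishes and $\mathcal S=k(L+\epsilon)(L-\epsilon-2d)$.

Each pulse contributes one of the three factors of Appendix~\ref{app:g} or its conjugate. If every pulse satisfies Equation~\eqref{eq:criterion} for $n=0$ and $1$, the resonant response is therefore unchanged when the six intensities differ.

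\section{Waveforms of minimum area}\label{app:waveforms}

We measure time in units of $\tau$ and specify each passage by the time $\xi(x)$ at which $|u|=\Theta x$, for $0\le x\le1$. The amplitude is $|\Omega|=\Omega_0/|\xi'|$, so its limit reads $|\xi'|\ge1$. Equation~\eqref{eq:criterion} becomes
\begin{equation}\label{eq:crit2}
\sum_i\sgn(u_i)\,\xi_i^n|\xi_i'|=0.
\end{equation}

\subsection{Area $3\pi$}

For $D>2$, take six passages with signs $(-,-,+,+,-,-)$. Four of them are
\begin{align}
\xi_2&=-x,&\xi_4&=D+2-x,\nonumber\\
\xi_5&=D+2+x,&\xi_6&=D+4-x,
\end{align}
and the other two are defined by
\begin{subequations}
\begin{align}
\xi_3-\xi_1&=D+2x,\\
\xi_3^2-\xi_1^2&=(D+4)(D+2x)-2D(D+2).
\end{align}
\end{subequations}
It follows that
\begin{equation}
\xi_1'=\frac{2D(D+2)}{(D+2x)^2}-1\ge\frac{D-2}{D+2},\qquad\xi_3'=\xi_1'+2.
\end{equation}
The three pulses occupy $[-D,1-D]$, $[-1,3]$, and $[D+1,D+4]$, so both free periods equal $D-2$. The sums in Equation~\eqref{eq:crit2} are $(\xi_3-\xi_1)'-2$ and $\frac12(\xi_3^2-\xi_1^2)'-(D+4)$, and both vanish.

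Stretching all times by $(D+2)/(D-2)$ restores the amplitude limit, and any $T>4$ is obtained by setting $D=T-2$. For large $D$ the first pulse is almost rectangular, the second half of the mirror has about one third of the full amplitude, and the last pulse rotates by $\pi$ and then by $-\pi/2$. The three origins move together as $\lambda$ changes.

\subsection{Area $4\pi$}

We take $u$ to be odd in time, so that the $n=0$ condition holds automatically. For $t>0$ we use four passages with signs $(+,+,-,-)$:
\begin{align}
\xi_1&=x,&\xi_2&=\sqrt{(R-1)^2-4Rx+x^2},\nonumber\\
\xi_3&=R-1+x,&\xi_4&=R+1-x,
\end{align}
where $R=3+\sqrt{(T+1)^2+7}$. The first is half of a rectangular mirror, and the others form the final beamsplitter. We have $\xi_2(1)=T+1$, $\xi_2(0)=\xi_3(0)$, and $\xi_2|\xi_2'|=2R-x$. The $n=1$ sum is therefore $x+(2R-x)-2R=0$, and $|\xi_2'|\ge(2R-1)/(R-1)>1$. Only the free periods contribute to the scale factor, which is $kT(T+2\tau)$ in ordinary units.

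\subsection{Area $8\pi$}

For the mirror, we again take $u$ to be odd. For $t>0$ we use the signs $(-,-,+)$ and
\begin{equation}
\xi_1=\sqrt2\,x,\quad\xi_2=\sqrt2\,(2-x),\quad\xi_3=\sqrt{8(1+x)}.
\end{equation}
The $n=1$ sum is $-2x-2(2-x)+4=0$, and every $|\xi_i'|\ge1$. This pulse is symmetric and has area $3\pi$.

For the first beamsplitter, let $W(x)=5/4-x-x^2/4$ and take the signs $(-,-,+,+,-)$, with
\begin{align}
\xi_{1,2}&=\mp W(x),\qquad\xi_{3,4}=4\mp[W(x)+1-x],\nonumber\\
\xi_5&=8+2x.
\end{align}
These passages occupy $[-5/4,5/4]$, $[7/4,25/4]$, and $[8,10]$, with pauses at $u=0$ in between. The values of $|\xi'|$ are $1+x/2$, $2+x/2$, and $2$. The two sums are
\begin{subequations}
\begin{align}
-2(1+x/2)+2(2+x/2)-2&=0,\\
8(2+x/2)-2(8+2x)&=0.
\end{align}
\end{subequations}
Together, these conditions are unaffected by a translation in time. This pulse has area $5\pi/2$, and the final beamsplitter is its time reverse. The scale factor is $kT(T+8\tau)$ for all $\lambda_1$, $\lambda_2$, and $\lambda_3$.

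\section{Higher orders in detuning}\label{app:orders}

Our recursion adapts the stretching used in concatenated dynamically corrected gates~\cite{khodjasteh2010}. It needs no decoupling pulses, whose rotation angles would depend upon $\lambda$. For constant $\delta$, we write the propagator of Equation~\eqref{eq:Hrot} as $e^{-i\lambda\theta\hat\sigma_x/2}\hat E$, where
\begin{equation}\label{eq:E}
i\,\partial_t\hat E=-\frac\delta2(\hat\sigma_z\cos\lambda\theta+\hat\sigma_y\sin\lambda\theta)\hat E.
\end{equation}
The Taylor coefficients and remainders of $\hat E$ in $\delta$ are bounded uniformly in real $\lambda$. Joining curves $\theta(t)$ end to end multiplies their propagators. Stretching a curve in time by $r\ge1$ gives $\hat E(r\delta)$, changing the sign of $\theta$ gives $\hat\sigma_z\hat E\hat\sigma_z$, and traversing it backwards gives $\hat E(-\delta)^\dagger$.

Suppose that a curve $P_{n-1}$ runs from 0 to $\Theta$ and has
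\begin{equation}
\braket{e|\hat E|g}=f(\lambda)\delta^n+O(\delta^{n+1}).
\end{equation}
This holds for $n=1$ when $P_0$ is the rectangular pulse. We form $P_n$ by traversing $-P_{n-1}$ forwards, then $-P_{n-1}$ backwards, and finally $P_{n-1}$ forwards, stretched by $r_1$, $r_2$, and $r_3$. The diagonal elements are $1+O(\delta)$, so the leading off-diagonal terms add. Using $\braket{g|\hat E|e}=-\braket{e|\hat E|g}^*$, their sum is
\begin{equation}
f(\lambda)\,\delta^n\,[-r_1^n+(-1)^nr_2^n+r_3^n].
\end{equation}
This vanishes if $(r_1,r_2,r_3)=(1,1,2^{1/n})$ for odd $n$, and $(2^{1/n},1,1)$ for even $n$.

By induction, $P_n$ maps $\ket{g}$ to $e^{-i\lambda\Theta\hat\sigma_x/2}\ket{g}$, up to a global phase and an error $O(\delta^{n+1})$ that is uniform in $\lambda$. It respects the amplitude limit, has area $3^n\pi/2$, and lasts $\tau\prod_{j=1}^n(2+2^{1/j})$.

The pulse $P_1$ is that of Equation~\eqref{eq:three}. At $\lambda=1$, Equation~\eqref{eq:E} gives its leading latitude error as the magnitude of $\delta^2\int\mathrm dt\,\cos\theta(t)\int^t\mathrm dt'\sin\theta(t')$. In units of $(\delta/\Omega_0)^2$, the three segments contribute $1-\pi/4$, $1+\pi/4$, and $\pi$, all with the same sign. Their sum is the value quoted in Section~\ref{sec:unequal}.

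\end{document}
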